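\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title{Indicator Choice and the Limits of Surplus Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent with limited liability chooses a garbling of her output, and a
principal then offers a contract on it. Mahzoon, Shourideh and Zetlin-Jones
gave a sufficient condition for the agent to obtain the whole first-best
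surplus. We give a necessary and sufficient condition, and we describe all
attainable efforts and payoffs. With $m$ efforts, the condition consists of at
most $2^{m-2}$ linear feasibility tests. No substantially simpler condition is
to be expected: the problem is NP-complete, and the agent's value is NP-hard to
approximate within any constant factor, even under monotone likelihood ratios
and a convex distribution function. When some events identify shirking
arbitrarily well, as under normal noise, the answer is simple. The agent's
value is then, generically, the largest surplus among the efforts that the
principal could implement without loss if he observed output.
\end{abstract}

\section{Introduction}

A bonus must be tied to some measure of performance, and a worker with
bargaining power has a say in which measure is used. A precise measure lets the
employer buy effort cheaply. A very noisy one may lead him not to buy it at
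all. When can the worker find a measure that makes him pay the full value of
efficient effort? What can she obtain when no such measure exists?

We study these questions in the model of \citet{MSZ}, henceforth MSZ. The agent
(she) commits to an \emph{indicator}, a random signal of output. The principal
(he) offers non-negative wages that depend on the indicator, and the agent then
chooses her effort. The main theorem of MSZ says that the agent can implement
first-best effort and keep the entire surplus if a certain point $\bl^*$ lies
in the convex hull of the likelihood ratio vectors of the technology. This
condition asks for a contract under which she is indifferent among \emph{all}
efforts. It fails for generic costs whenever there are more efforts than
outputs.

We prove three main results. The first, Theorem~\ref{thm:exact}, replaces the
condition of MSZ by one that is necessary and sufficient. The convex hull need
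not contain $\bl^*$. It must only meet one of finitely many explicit convex
sets, indexed by sequences of efforts that we call ladders. The same analysis
describes every attainable pair of effort and payoff. The shortest ladder gives
a single linear test, which already contains the theorem of MSZ and yields the
exact noise threshold for their almost perfect technology.

The second, Theorem~\ref{thm:hard}, shows that the search over ladders is
inherent in the problem. Deciding whether full extraction is possible is
NP-complete. It is even NP-hard to tell whether the agent can obtain all of the
surplus or almost none of it. This holds under the usual regularity conditions
of moral hazard theory. Under the Exponential Time Hypothesis, the number of
tests in Theorem~\ref{thm:exact} is optimal up to a constant factor in the
exponent.

The third, Theorem~\ref{thm:cont}, allows continuous effort and output. If some
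events are arbitrarily more likely under shirking than under work, the agent
can approach the surplus of any effort that would be strictly profitable for a
principal who observed output. We also revisit the continuous example of MSZ,
in which a first-order analysis gives the agent about one seventh of the
first-best surplus. We exhibit an indicator that gives her all of it.

One observation lies behind all three results. By choosing the indicator, the
agent can dictate the \emph{shape} of her pay as a function of output, leaving
the principal only its \emph{scale}. The danger for her is that he scales pay
down and buys an intermediate effort at a profit. To prevent this, she must
make some cheaper effort attractive whenever pay is cut. If she can reward
shirking without rewarding anything else, shirking serves this purpose against
all intermediate efforts at once. Otherwise she must find a suitable cheaper
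effort for each of them, and this is a covering problem.

\subsection{Related Literature}

The model, the likelihood ratio geometry and the sufficiency of binary signals
are due to MSZ. Our Lemma~\ref{lem:ray} sharpens their reduction to binary
signals by making one of the two realizations useless to the principal.

The other closely related paper is \citet{BTXZ}, where a designer chooses an
arbitrary signal of the agent's \emph{action}. They characterize all
implementable payoffs, which settles the case of a noiseless technology. Their
signal pools cheaper actions with the least costly one, and
Corollary~\ref{cor:short} extends this idea to noisy technologies. They also
prove that implementability is NP-complete when exogenous upper bounds are
placed on signal probabilities. Theorem~\ref{thm:hard} has no such bounds,
since every garbling of output is allowed. It also rules out approximation and
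holds for regular technologies.

In \citet{GGSS} the agent designs the technology, and in \citet{DL} she chooses
which actions to disclose. In both models she can secure at least a fixed
fraction of the first-best surplus. Indicator choice carries no such guarantee,
even when first-best effort is affordable. The instances that show this are
perturbations of a success-or-failure technology on which the principal is
indifferent among many efforts, a device that appears in both papers.

We borrow several tools. The cone of expected payments is studied by
\citet{Xia}. The envelope of best responses to a one-parameter family of
contracts is familiar from linear contracts; see \citet{DRT19}. Mixing a
contract with a share of output to control approximate best responses is
adapted from \citet{DRT21}; see also \citet{Carroll}. The use of extreme
likelihood ratios goes back to \citet{Mirrlees}. His principal punishes the
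lower tail of output, whereas our agent arranges to be paid on it.

Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the
model. Section~\ref{sec:geometry} describes the attainable outcomes.
Section~\ref{sec:extraction} treats full extraction and its complexity,
Section~\ref{sec:cont} the continuous model, and Section~\ref{sec:conclusion}
concludes. The two longer proofs are in the Appendix.

\section{A Simple Example}\label{sec:example}

A project either fails or succeeds, and success is worth $10$. Three efforts
succeed with probabilities $0.1$, $0.5$ and $0.9$, so the revenues that they
add to the first effort are $R=(0,4,8)$. Their costs are $0$, $\gamma$ and
$\gamma+2$, where $0<\gamma<6$. The third effort is efficient.

Any contract that rewards success has expected pay $t(a+R_j)$ under effort $j$,
with $t>0$. Limited liability means $a\geq1$. By adding noise to the indicator
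the agent can select $a$, and the principal then selects $t$. To extract the
surplus, she needs the cheapest contract for the third effort to cost exactly
$8$.

If $\gamma\leq2$, that contract has $t=1/2$, so she must choose $a=8$. She can
do so by reporting a high signal always after success and with probability
$7/17$ after failure. But the principal can also set $t=\gamma/4$ and buy the
second effort for $3\gamma$. He strictly prefers this when $\gamma<4/3$. If
$\gamma>2$, the second effort is never chosen and $t=(\gamma+2)/8$. The
equation $t(a+8)=8$ then has a solution $a\geq1$ exactly when
$\gamma\leq46/9$.

Full extraction is therefore possible if and only if
$4/3\leq\gamma\leq46/9$. The condition of MSZ holds only at $\gamma=2$. The
obvious necessary condition, that efficient effort cost at most $8$ when output
is observed, holds for all $\gamma\leq46/9$. Neither is exact.

\section{Model}\label{sec:model}

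Efforts are $E=\{e_1,\dots,e_m\}$, with costs $c_1=0$ and $c_j>0$ for
$j\neq1$. Effort $e$ produces output $x$ in a finite set $X$ with probability
$f(x|e)$. As in MSZ, $f(x|e)>0$ for all $x$ and $e$. Output is worth $g(x)$ to
the principal, and both parties are risk neutral. We measure revenue and
surplus relative to shirking:
\[
R_j=\E[g(x)|e_j]-\E[g(x)|e_1],\qquad S_j=R_j-c_j .
\]

The agent first chooses an indicator $\pi(s|x)$ with finitely many realizations
$s$. The principal then offers a non-negative wage for each $s$, and the agent
chooses her effort. Let $W(e_j,\pi)$ be the least expected wage among the
contracts that make $e_j$ optimal for her, or $+\infty$ if there are none.

\begin{defn}
The outcome $(e_i,v)$ is \emph{attainable} if, for some indicator $\pi$,
\[
v=R_i-W(e_i,\pi)=\max_j\,\{R_j-W(e_j,\pi)\}.
\]
The agent's \emph{value} $V$ is the supremum of $S_i-v$ over attainable
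outcomes.
\end{defn}

Here $v$ is the principal's gain over offering no wage, and $S_i-v$ is the
agent's payoff. The only attainable outcome with $i=1$ is $(e_1,0)$. For
$i\neq1$, attainability requires $0\leq v<S_i$, because under full support the
agent could earn a positive wage by shirking.

Fix a first-best effort $e^*$, that is, a maximizer of $S_j$. Write $*$ for its
index and $c^*,R^*,S^*$ for its cost, revenue and surplus, and assume $S^*>0$.
\emph{Full extraction} means that $(e^*,0)$ is attainable.

\subsection{Remarks on the Environment}

\subsubsection*{Ties}
Our definition is the program that MSZ solve. When the agent is indifferent,
she takes the effort that the principal recommends. When the principal is
indifferent, he makes the offer that she intends.

\subsubsection*{Affordability}
Let $C(e_j)$ be the value of $W(e_j,\pi)$ when $\pi$ reveals $x$. Call $e_j$
\emph{affordable} if $C(e_j)\leq R_j$. Any contract on an indicator can be
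replaced by its conditional expectation given $x$, so
$W(e_j,\pi)\geq C(e_j)$. Hence only affordable efforts occur in attainable
outcomes.

\section{A Geometric Analysis of Attainable Outcomes}\label{sec:geometry}

A wage function $w:X\to\mathbb{R}_+$ has the \emph{pay profile} $z$ given by
$z_j=\sum_xf(x|e_j)w(x)$. Let $K$ be the cone of pay profiles, and let
$\BR(z)=\arg\max_j\,(z_j-c_j)$. Throughout this section, fix $i\neq1$ and
$0\leq v<S_i$.

\begin{lem}\label{lem:ray}
The outcome $(e_i,v)$ is attainable if and only if some $z\in K$ satisfies
\begin{enumerate}
\item[(a)] $z_i=R_i-v$ and $i\in\BR(z)$;
\item[(b)] $R_j-tz_j\leq v$ whenever $t\geq0$ and $j\in\BR(tz)$.
\end{enumerate}
If $w$ generates such a $z$, then the binary indicator
$\pi(H|x)=\varepsilon w(x)$ attains the outcome for all small $\varepsilon>0$.
\end{lem}

\begin{proof}
If the outcome is attainable, let $z$ be the pay profile of the principal's
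contract, averaged over the signal given $x$. Then (a) holds. Every
non-negative multiple of the contract is available to him, which gives (b).

Conversely, let $w$ generate $z$, let $\bar w=\max_xw(x)>0$, and take
$\pi(H|x)=\varepsilon w(x)$ with $\varepsilon\bar w<1$. Consider wages
$(w_H,w_L)$. If $w_H\geq w_L$, expected pay under $e_j$ is $w_L+tz_j$ with
$t=\varepsilon(w_H-w_L)\geq0$. By (b), the principal gains at most $v$. By (a),
he gains exactly $v$ with $w_L=0$, $t=1$ and effort $e_i$.

If $w_H<w_L$, expected pay is $w_L-tz_j$ with
$t=\varepsilon(w_L-w_H)\leq\varepsilon w_L$. Inducing $e_1$ gains at most $0$.
Inducing $e_j\neq e_1$ requires $t(z_1-z_j)\geq c_j$, so $t\geq c_j/\bar w$.
The expected wage is then at least $(c_j/\bar w)(1/\varepsilon-\bar w)$, which
exceeds $R_j$ for small $\varepsilon$.
\end{proof}

We next turn (b) into finitely many linear inequalities. Call $j$ a
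\emph{rival} if $S_j>v$ and, in addition, $c_j\leq c_i$ or $S_j>S_i$. Thus $i$
is a rival and $1$ is not. Say that $k$ \emph{blocks} the rival $j$ if
$c_k<c_j$ and
\begin{equation}\label{eq:block}
(R_j-v)(z_j-z_k)\leq(c_j-c_k)z_j ,
\end{equation}
or equivalently $(S_j-v+c_k)z_j\leq(S_j-v+c_j)z_k$.

\begin{lem}\label{lem:block}
Let $z\geq0$ satisfy (a). Then (b) holds for every $j$ that is not a rival, and
for every rival that is blocked.
\end{lem}

\begin{proof}
Let $j\in\BR(tz)$. Then $tz_j-c_j\geq tz_1\geq0$, so $R_j-tz_j\leq S_j$. This
settles the case $S_j\leq v$.

Suppose $c_j>c_i$ and $S_j\leq S_i$. The inequalities
$t(z_j-z_i)\geq c_j-c_i\geq z_j-z_i$ force $t\geq1$. Hence
$tz_j-c_j\geq tz_i-c_i\geq S_i-v$, and $R_j-tz_j\leq S_j-S_i+v\leq v$.

Finally, suppose $k$ blocks $j$. Since $t(z_j-z_k)\geq c_j-c_k$ and $R_j-v>0$,
inequality \eqref{eq:block} gives $(c_j-c_k)tz_j\geq(R_j-v)(c_j-c_k)$. Thus
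$tz_j\geq R_j-v$.
\end{proof}

\subsection{Ladders}

Following MSZ, let $\co_i(\ff)$ be the convex hull of the vectors
$\big(1-f(x|e_j)/f(x|e_i)\big)_{j=1}^m$, $x\in X$. The profiles $z\in K$ with
$z_i=R_i-v$ are exactly those of the form
\begin{equation}\label{eq:coords}
z_j=(R_i-v)(1-\ell_j),\qquad\bl=(\ell_1,\dots,\ell_m)\in\co_i(\ff).
\end{equation}
The weight of $x$ in the convex combination is $w(x)f(x|e_i)/z_i$.

A \emph{ladder} is a set $I$ of indices, called rungs, that contains $1$ and
$i$ and whose costs are distinct. For $j\neq1$, let $j^-$ be the costliest rung
with cost strictly below $c_j$. Let $j^+$ be the cheapest rung with cost at
least $c_j$, if there is one. Define $P_I(i,v)$ to be the set of $\bl$ that
satisfy
\begin{equation}\label{eq:IC}
(R_i-v)\ell_j\geq c_i-c_j\qquad\text{for all }j,
\end{equation}
and one further inequality for each rival $j$. If $j^+$ exists and
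$S_j>S_{j^+}$, this inequality is
\begin{equation}\label{eq:chord}
(c_{j^+}-c_{j^-})\ell_j>(c_{j^+}-c_j)\ell_{j^-}+(c_j-c_{j^-})\ell_{j^+}.
\end{equation}
Otherwise it is
\begin{equation}\label{eq:rung}
(R_j-v)(\ell_{j^-}-\ell_j)\leq(c_j-c_{j^-})(1-\ell_j).
\end{equation}
One can think of the rungs as the efforts through which the agent passes as pay
is scaled up from zero. Inequality \eqref{eq:rung} says that the rung below $j$
blocks it. Inequality \eqref{eq:chord} says that $j$ pays strictly less than an
equally costly lottery over the adjacent rungs. Each set $P_I(i,v)$ is convex
and depends on the primitives only through revenues and costs.

\begin{prop}\label{prop:all}
Let $\bl\in\co_i(\ff)$, and let $z$ be given by \eqref{eq:coords}. Then $z$
satisfies (a) and (b) if and only if $\bl\in P_I(i,v)$ for some ladder $I$.
Consequently, $(e_i,v)$ is attainable if and only if $\co_i(\ff)$ meets
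$\bigcup_IP_I(i,v)$.
\end{prop}

\begin{proof}
Condition (a) is \eqref{eq:IC}. Suppose $\bl\in P_I(i,v)$. A rival that
satisfies \eqref{eq:chord} is not a best response to $tz$ for any $t>0$,
because the lottery over $j^-$ and $j^+$ is strictly better. Nor is it a best
response at $t=0$, because $c_j>0$. All other rivals are blocked, so
Lemma~\ref{lem:block} gives (b).

Conversely, suppose (a) and (b) hold. By full support, $z>0$. Let $\phi$ be the
least concave function on $[0,\max_jc_j]$ with $\phi(c_j)\geq z_j$ for all $j$,
and let $\bar c$ be its smallest maximizer. Say that $j$ \emph{touches} if
$\phi(c_j)=z_j$. By (a), the line of slope one through $(c_i,z_i)$ lies weakly
above all the points $(c_j,z_j)$. Hence $i$ touches and $c_i\leq\bar c$.

At each cost in $[0,\bar c]$ at which some effort touches, select a touching
effort of greatest surplus. At cost $0$ this is $1$. At cost $c_i$ we may
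select $i$: any $j$ that touches there has $z_j=z_i$ and lies in $\BR(z)$, so
(b) gives $S_j\leq S_i$. The selected efforts form a ladder $I$ whose top rung
has cost $\bar c$. Between adjacent rungs, $\phi$ is affine with positive
slope.

Let $j$ be a rival. If $j^+$ does not exist, then $j^-$ is the top rung. So
$z_j\leq z_{j^-}$, and \eqref{eq:rung} holds. If $S_j>S_{j^+}$, then $j$ does
not touch, by the choice of the rungs. Thus $z_j<\phi(c_j)$, which is
\eqref{eq:chord}.

It remains to treat $S_j\leq S_{j^+}$. Let $1/t$ be the slope of $\phi$ between
$c_{j^-}$ and $c_{j^+}$. Both $j^-$ and $j^+$ are best responses to $tz$; let
$u$ be the agent's payoff from them. Condition (b) for $j^+$ gives
$u\geq S_{j^+}-v\geq S_j-v>0$. Since $tz_{j^-}=u+c_{j^-}$ and
$tz_j\leq u+c_j$,
\[
\frac{z_{j^-}}{z_j}\geq\frac{u+c_{j^-}}{u+c_j}
\geq\frac{S_j-v+c_{j^-}}{S_j-v+c_j},
\]
where the second step uses $c_{j^-}<c_j$. So $j^-$ blocks $j$, which is
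\eqref{eq:rung}. The last claim of the proposition follows from
Lemma~\ref{lem:ray}.
\end{proof}

In particular, for every technology,
\[
V=\sup\Big\{S_i-v:\ i\neq1,\ 0\leq v<S_i,\
\co_i(\ff)\cap\textstyle\bigcup_IP_I(i,v)\neq\emptyset\Big\}.
\]
Here and below, the supremum of the empty set is $0$.

\section{Efficient Surplus Extraction}\label{sec:extraction}

Write $\co(\ff)=\co_*(\ff)$ and $\ell_j^*=(c^*-c_j)/R^*$. Theorem 1 of MSZ
states that $\bl^*\in\co(\ff)$ implies full extraction. The exact condition is
as follows.

\begin{thm}\label{thm:exact}
Full extraction is possible if and only if there are a point $\bl\in\co(\ff)$
with $\bl\geq\bl^*$ and a ladder with top rung $e^*$ such that every $j$ with
$c_j\leq c^*$ and $S_j>0$ satisfies
\[
\begin{cases}
R_j(\ell_{j^-}-\ell_j)\leq(c_j-c_{j^-})(1-\ell_j),
 &\text{if }S_j\leq S_{j^+},\\[4pt]
(c_{j^+}-c_{j^-})\ell_j>(c_{j^+}-c_j)\ell_{j^-}+(c_j-c_{j^-})\ell_{j^+},
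 &\text{if }S_j>S_{j^+}.
\end{cases}
\]
If such an $\bl$ places weight $\alpha_x$ on output $x$, then the indicator
$\pi(H|x)=\varepsilon\alpha_x/f(x|e^*)$ extracts the surplus for all small
$\varepsilon>0$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:all} with $i=*$ and $v=0$. Then \eqref{eq:IC} reads
$\bl\geq\bl^*$. No surplus exceeds $S^*$, so the rivals are the $j$ with
$c_j\leq c^*$ and $S_j>0$. Deleting the rungs above $e^*$ does not change $j^-$
or $j^+$ for any of them. The indicator is that of Lemma~\ref{lem:ray}.
\end{proof}

There are at most $2^{m-2}$ such ladders, and each gives a system of at most
$2m$ linear inequalities on $\co(\ff)$. The ladder with two rungs has a special
role. The condition of MSZ uses $g$ only through $e^*$ and $R^*$. For
technologies of full rank, the two-rung ladder gives the weakest sufficient
condition of that kind.

\begin{cor}\label{cor:short}
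Full extraction is possible if
\begin{equation}\label{eq:short}
\text{some }\bl\in\co(\ff)\text{ satisfies }\bl\geq\bl^*\text{ and }
\ell_1=\ell_1^*.
\end{equation}
Conversely, fix $f$ of rank $m$, the costs, $e^*$ and $R^*>c^*$. If full
extraction is possible for every $g$ under which $e^*$ is the unique first-best
effort and has revenue $R^*$, then \eqref{eq:short} holds.
\end{cor}

\begin{proof}
Condition \eqref{eq:short} says that some $z\in K$ has $z_j\leq S^*+c_j$ for
all $j$, with equality at $1$ and $*$. For each rival $j$,
\[
S_jz_j\leq S_j(S^*+c_j)\leq(S_j+c_j)S^*=(S_j+c_j)z_1 .
\]
So $1$ blocks every rival, and Lemmas~\ref{lem:ray} and~\ref{lem:block} apply.

For the converse, let $0<\gamma<S^*$. By the rank assumption, some $g$ gives
revenue $R^*$ at $e^*$ and $S_j=S^*-\gamma$ for all $j\notin\{1,*\}$. Take $z$
from Lemma~\ref{lem:ray}. Let $t\in(0,1]$ be the smallest scale at which some
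$j\neq1$ is a best response to $tz$. By continuity, $1$ is also a best response
there. So (b) gives $S^*-\gamma\leq S_j\leq tz_1\leq z_1$. The corresponding
$\bl\in\co(\ff)$ satisfies $\bl\geq\bl^*$ and
$\ell_1\leq\ell_1^*+\gamma/R^*$. Let $\gamma\to0$ and use the compactness of
$\co(\ff)$.
\end{proof}

Thus, of the $m-1$ indifference conditions in the theorem of MSZ, only the one
between $e^*$ and shirking need be kept.

\paragraph*{Symmetric Noise.}
MSZ consider the technology with $X=E$ in which each wrong output occurs with
probability $\epsilon$. They show that full extraction is possible when
$\epsilon$ is small enough. We can give the exact range.

\begin{cor}\label{cor:noise}
Let $X=E$ and $f(e_k|e_j)=\epsilon$ for all $k\neq j$, where
$0<\epsilon<1/m$. Full extraction is possible if and only if
$\epsilon c^*\leq(1-m\epsilon)S^*$.
\end{cor}

\begin{proof}
Here $z_j=(1-m\epsilon)w(e_j)+\epsilon\sum_kw(e_k)$ and
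$\sum_kz_k=\sum_kw(e_k)$. So $K$ consists of the $z$ with
$\min_jz_j\geq\epsilon\sum_kz_k$. If the stated inequality holds, then the
profile equal to $R^*$ at $*$ and to $S^*$ elsewhere lies in $K$, and
Corollary~\ref{cor:short} applies. Conversely, let $z\in K$ satisfy (a) with
$i=*$ and $v=0$. Then $\mu=\min_jz_j$ satisfies $\mu\leq z_1\leq S^*$ and
$\mu\geq\epsilon(R^*+(m-1)\mu)$. Hence
$\epsilon R^*\leq(1-(m-1)\epsilon)S^*$, which is the stated inequality.
\end{proof}

For comparison, the condition $\bl^*\in\co(\ff)$ here reads
$\epsilon\sum_jc_j\leq(1-m\epsilon)S^*$.

\subsection{The Difficulty of Choosing a Ladder}

The condition of MSZ can be checked with one linear program, and one would like
an exact condition that is as easy to check. Unless $\mathrm{P}=\mathrm{NP}$,
there is none.

Call an instance \emph{regular} if efforts have distinct costs, surplus is
strictly increasing in cost, first-best effort is affordable, and $X$ can be
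ordered so that the following hold. The function $g$ is nondecreasing. The
ratio $f(x|e_j)/f(x|e_k)$ is strictly increasing in $x$ when $c_j>c_k$. For
each $x$ except the largest, $\sum_{x'\leq x}f(x'|e_j)$ is a strictly convex
function of $c_j$. The last two properties are strict versions of the standard
conditions of \citet{GH} and \citet{Rogerson}. In computational statements, all
data are rational.

\begin{thm}\label{thm:hard}
The following hold even when only regular instances are allowed.
\begin{enumerate}
\item[(i)] Deciding whether full extraction is possible is NP-complete.
\item[(ii)] For every fixed $\delta\in(0,1)$, it is NP-hard to distinguish
instances with full extraction from instances in which $V\leq\delta S^*$ and no
indicator implements $e^*$ at any wage.
\item[(iii)] Under the Exponential Time Hypothesis, full extraction cannot be
decided in time $2^{o(m)}$ times a polynomial in the input length.
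\end{enumerate}
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

The proof encodes a graph. Each edge contributes one effort that tempts the
principal, and two slightly cheaper efforts, one for each endpoint. Either of
these blocks the tempting effort if enough pay is attached to the outputs that
represent its vertex. Total pay is limited by the value of first-best effort.
The agent therefore succeeds exactly when the graph has a small vertex cover.

The difficulty requires a technology with many dimensions.

\begin{prop}\label{prop:rank}
For each fixed $d$, full extraction can be decided in polynomial time when $f$
has rank at most $d$, and in particular when $|X|\leq d$.
\end{prop}

\begin{proof}
Over all ladders, the inequalities of Theorem~\ref{thm:exact} involve
$h=O(m^3)$ affine functions of $\bl$. Whether $\bl$ satisfies the condition
depends only on their signs. Since $\co(\ff)$ has dimension at most $d-1$, only
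$O(h^{d-1})$ sign vectors occur on it \citep[Chapter 1]{Edelsbrunner}. List
them, each with a sample point, by adding one function at a time and testing
its three possible signs by linear programming. By
Proposition~\ref{prop:all}, it suffices to check (a) and (b) at each sample
point. For each $j$, the set $\{t\geq0:j\in\BR(tz)\}$ is empty or a closed
interval, and (b) need only be checked at its left end.
\end{proof}

\section{Continuous Effort and Output}\label{sec:cont}

Now let $E$ be a compact metric space and $X$ any measurable space. The law
$F_e$ of output is continuous in $e$ in total variation. The cost
$c(e)\geq0$ is continuous and vanishes only at $e_1$. The function $g$ is
uniformly integrable with respect to the laws $F_e$, so the revenue $R(e)$ and
the surplus $S(e)$ are continuous.

Indicators still have finitely many realizations. An outcome is attainable if
it results from a contract and a best response that are optimal for the
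principal under some indicator. Let $C(e)$ be the infimum of the expected wage
over the bounded measurable $w\geq0$ that make $e$ optimal for the agent. We do
not use the first-order approach.

\begin{assumption}\label{ass:detect}
For every neighborhood $U$ of $e_1$ and every $\rho>0$, there is an event $A$
with $F_{e_1}(A)>0$ such that $F_e(A)/F_{e_1}(A)$ is at most $1$ for all $e$
and at most $\rho$ for $e\notin U$.
\end{assumption}

For instance, let $E=[0,1]$ and $e_1=0$, and let $x$ be normal with mean $e$
and fixed variance. For $A=\{x\leq-T\}$, the ratio is decreasing in $e$ and
tends to zero at each $e>0$ as $T\to\infty$. So the assumption holds.

\begin{thm}\label{thm:cont}
Under Assumption~\ref{ass:detect},
\begin{equation}\label{eq:value}
\sup\{S(e):C(e)<R(e)\}\ \leq\ V\ \leq\ \sup\{S(e):C(e)\leq R(e)\}.
\end{equation}
Binary indicators approach the lower bound whichever optimal contract the
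principal selects. If $g$ is replaced by $\theta g$, the two bounds coincide
for all but countably many $\theta>0$.

In particular, $V=S^*$ if $C(e^*)<R^*$. If moreover $E$ is finite and $e^*$ is
the unique first-best effort, then full extraction is attained exactly.
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

The agent starts from a contract that implements the desired effort. She adds a
reward on an event that indicates shirking, until shirking is almost as
attractive as work. The indicator pools this event with good performance, so
the principal cannot remove the reward. It costs him almost nothing if she
works, but it makes her stop working if he scales pay down. Because the
incentive constraint that matters is not local, first-order conditions miss
this construction.

\begin{example}
In Example 2 of MSZ, $E=X=[0,1]$, output has distribution function $x^{3e}$
(a point mass at $0$ when $e=0$), and $c(e)=e^2/2$. Assuming that the
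first-order approach is valid, they obtain a threshold indicator with effort
$0.2725$ and agent payoff $0.0677$, and conclude that efficiency is out of
reach. Without that assumption, the agent can obtain the entire first-best
surplus $S^*\approx0.475$.\footnote{We take $g(x)=x$, which reproduces the
payoffs that MSZ report. First-best effort then solves $e(3e+1)^2=3$, so
$e^*\approx0.4908$; they print $0.4708$. The laws are not continuous in total
variation at $e=0$, and we verify the claim directly.}

We have $R(e)=3e/(3e+1)$ and $e^*<1/2$. Hence $c^*<1/8$ and
$0.475=S(1/2)\leq S^*<0.6$. Put $y=x^{3e^*}$ and
\[
w(x)=S^*+c^*(27y^2-16y),\qquad\pi(H|x)=w(x)/26 .
\]
Since $-64/27\leq27y^2-16y\leq11$, we have $0<w<2$. With $r=e/e^*$ we have
$\E[y^k|e]=r/(r+k)$ and $c(e)=c^*r^2$. So $z(e)=\E[w|e]$ satisfies
\[
z(e)-c(e)=S^*+c^*\Big(\frac{27r}{r+2}-\frac{16r}{r+1}-r^2\Big)
=S^*-c^*\,\frac{r(r-1)^2(r+5)}{(r+1)(r+2)} .
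\]
The wages $(w_H,w_L)=(26,0)$ therefore make both $0$ and $e^*$ optimal for the
agent. At $e^*$ she receives $S^*$ and the principal gains $0$.

No contract gains more. This is clear if it induces $e=0$, so suppose it
induces $e>0$, and let $t=|w_H-w_L|/26$. If $w_H\geq w_L$, then
$t(z(e)-z(0))\geq c(e)\geq z(e)-z(0)$. So $t\geq1$, and the agent receives at
least $tz(0)\geq S^*$. If $w_H<w_L$, then
$c^*r^2\leq t(z(0)-z(e))\leq16c^*rt$. So $t\geq r/16$, and the expected wage is
at least $t(26-z(e))\geq3r/2\geq3e\geq R(e)$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Control of the indicator lets the agent fix the shape of her pay but not its
scale. She obtains the first-best surplus exactly when some shape pays her its
full value and leaves the principal no profitable way to scale down.
Theorem~\ref{thm:exact} expresses this condition in likelihood ratios, and
Theorem~\ref{thm:hard} shows that the usual regularity assumptions do not make
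it easy to check. Strong evidence of shirking does make it easy, and such
evidence works to the advantage of the agent.

The indicators of Section~\ref{sec:cont} reward very poor performance, and an
employer might refuse to accept them. The agent's problem under a monotonicity
restriction is a natural next question. With a continuum of efforts,
Theorem~\ref{thm:cont} identifies a supremum, and we have not determined in
general when it is attained.

\section{Appendix}

\subsection*{Proof of Theorem~\ref{thm:hard}}

A ladder is a certificate of full extraction, since a system of weak and strict
linear inequalities can be tested in polynomial time. So the problem is in NP.

We reduce from Vertex Cover. The input is a graph with vertices $1,\dots,n$ and
edges $1,\dots,M$, where $M\geq1$, and an integer $1\leq\kappa<n$. The question
is whether some set of at most $\kappa$ vertices meets every edge. This problem
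is NP-complete \citep{Karp}. Under the Exponential Time Hypothesis it has no
algorithm with running time $2^{o(n+M)}$ (\citealp{IPZ};
\citealp[Chapter 14]{Cygan}). Write $q(a,1)$ and $q(a,2)$ for the endpoints of
edge $a$.

\paragraph*{Step 1: The instance.}
Let $N=3M$ and let $L=\lceil2N/\delta\rceil\geq2N$. The efforts are
$0,1,\dots,N$ and $L$. In this proof we use these labels as subscripts, so
shirking is effort $0$. Put $\theta_e=e/(L+e)$. Costs are given by $c_0=0$,
\[
c_e-c_{e-1}=
\begin{cases}\theta_e,&3\mid e,\\ \theta_{e+1},&3\nmid e\end{cases}
\quad(1\leq e\leq N),\qquad c_L-c_N=\frac{L-N}{2}.
\]
The increments $c_e-c_{e-1}$ are nondecreasing and at most $\theta_N\leq1/3$.
Marginal cost rises strictly at every $e\in\{1,\dots,N\}$ except those of the
form $3a-1$.

The outputs are a failure $\bot$ and $2n$ grades of success, ordered as
$\bot<-n<\dots<-1<1<\dots<n$. Let $g(\bot)=0$, and let $g=4L$ on every grade.
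Put $\beta_e=-(N+1-e)^2$ for $e\leq N$, and $\beta_L=0$. For a vertex $q$, put
\[
G_{3a-r}(q)=r^2\big(\kappa\,\mathbf{1}\{q=q(a,r)\}-1\big)
\qquad(1\leq a\leq M,\ r=1,2),
\]
and $G_e(q)=0$ for all other efforts. For a grade $x$, let
\[
f(x|e)=\frac{h(x,e)}{8nL},\qquad
h(x,e)=L+e+\eta x\beta_e+\eta^2G_e(|x|),
\]
where $\eta>0$ is chosen below. Failure takes the remaining probability.

Let $\bar G_e=\frac1n\sum_qG_e(q)$, so that
$\bar G_{3a-r}=-r^2(1-\kappa/n)$. The probability of success is
$(L+e+\eta^2\bar G_e)/(4L)$. Hence $R_e=e+\eta^2\bar G_e\leq e$, with equality
when $e=L$ or $3\mid e$.

We use the reference profile $\bar z_e=(L+e)/2$. Marginal costs are at most
$1/2$, so $L\in\BR(\bar z)$. Also $\bar z_L=L=R_L$.

\paragraph*{Step 2: Regularity.}
At $\eta=0$, all probabilities are positive and surplus is strictly increasing.

Strict monotonicity of likelihood ratios requires
$f(x'|e')f(x|e)>f(x|e')f(x'|e)$ for $x<x'$ and $e<e'$. If $x=\bot$, this holds
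at $\eta=0$. If $x$ and $x'$ are grades, then
\[
h(x',e')h(x,e)-h(x,e')h(x',e)
=\eta(x'-x)\big[\beta_{e'}(L+e)-\beta_e(L+e')\big]+O(\eta^2).
\]
The bracket is positive because $\beta_e/(L+e)$ is strictly increasing.

Strict convexity of the distribution function requires that, for each grade
$x$, the tail sum $T_x(e)=\sum_{x'\geq x}h(x',e)$ be strictly concave in $c_e$.
At an effort where marginal cost rises strictly, the slope of $T_x$ falls
strictly already at $\eta=0$. At $e=3a-1$, the three adjacent costs are equally
spaced, and
\[
2T_x(e)-T_x(e-1)-T_x(e+1)=2\eta\sum_{x'\geq x}x'+O(\eta^2).
\]
The sum is positive unless $x=-n$. For $x=-n$, the left side equals
$4(n-\kappa)\eta^2>0$.

Each of these polynomially many requirements says that a polynomial in $\eta$
of degree at most four is positive. Its coefficients are rationals of
polynomial length, and its lowest nonzero coefficient $p$ is positive. It is
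therefore positive for $0<\eta<p/(p+p')$, where $p'$ is the sum of the absolute
values of the other coefficients. So we can compute, in polynomial time, a
rational $\eta$ that meets all the requirements and satisfies
\[
0<\eta\leq\frac{1}{100\,n(N+1)^3}.
\]
The unique first-best effort is then $L$, and $S^*\geq L/2$. The contract $g/2$
has a pay profile that is at most $\bar z$, with equality at $L$. It induces
$L$ at cost $R_L$, so $L$ is affordable. The instance is regular.

\paragraph*{Step 3: Pay profiles.}
Given $w\geq0$, put $w_0=w(\bot)$, and put $y_x=w(x)/(8nL)$ for each grade $x$.
Let
\[
Y=\sum_xy_x,\qquad Z=\eta\sum_xx\,y_x,\qquad b=Y-\frac{w_0}{4L}.
\]
The pay profile of $w$ is
\begin{equation}\label{eq:profile}
z_e=w_0+b(L+e)+Z\beta_e+\eta^2D_e .
\end{equation}
Here $D_e=0$ if $e=L$ or $3\mid e$. Otherwise, with $q=q(a,r)$,
\begin{equation}\label{eq:D}
D_{3a-r}=r^2\big(\kappa(y_q+y_{-q})-Y\big)+\frac{r^2(1-\kappa/n)}{4L}\,w_0 .
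\end{equation}

\paragraph*{Step 4: A cover gives full extraction.}
Let $Q$ be a vertex cover, enlarged to have exactly $\kappa$ elements. Set
$w_0=0$, set $y_x=1/(4\kappa)$ if $|x|\in Q$, and set $y_x=0$ otherwise. Then
$Y=b=1/2$ and $Z=0$. Hence $z\leq\bar z$, with equality at $L$, at the
multiples of $3$, and at each $3a-r$ with $q(a,r)\in Q$. In particular, (a)
holds for effort $L$ and $v=0$.

Suppose that $k<j$, $z_k=\bar z_k$ and $c_j-c_k\geq\theta_j(j-k)$. Then $k$
blocks $j$, because
\[
R_j\Big(1-\frac{z_k}{z_j}\Big)\leq j\Big(1-\frac{\bar z_k}{\bar z_j}\Big)
=\theta_j(j-k)\leq c_j-c_k .
\]
Every $j>0$ has such a $k$. For $j=L$, take $k=N$. For $j=3a$, take $k=3a-r$
with $q(a,r)\in Q$. For $j=3a-1$ and $j=3a-2$, take $k=3a-3$.
Lemmas~\ref{lem:ray} and~\ref{lem:block} give full extraction.

\paragraph*{Step 5: Implementing $L$ at any wage gives a cover.}
Suppose $(L,v)$ is attainable. Surplus increases with cost, so the case
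\eqref{eq:chord} never arises. By Proposition~\ref{prop:all}, there is a
profile \eqref{eq:profile} that satisfies (a) and under which every rival is
blocked.

We first show that $z$ is close to $\bar z$. From $z_L=L-v$ we get
\[
b=\frac12-\frac{w_0+v}{2L},\qquad b\leq Y\leq\frac12 .
\]
The agent weakly prefers $L$ to $N$, so $b(L-N)+Z\geq(L-N)/2$. Since $L\geq2N$
and $Z\leq\eta nY$, it follows that
\begin{equation}\label{eq:small}
0\leq w_0+v\leq4Z\leq2n\eta .
\end{equation}
In particular, $Y>0$ and $|D_e|\leq2n+1$. Put $\xi=n(N+1)^2\eta$. Then
$v\leq\xi$, and for every $e$,
\[
|z_e-\bar z_e|\leq2n\eta+\tfrac12n\eta(N+1)^2+(2n+1)\eta^2\leq\xi .
\]

Fix an edge $a$ and let $j=3a$. Then $R_j=j$ and $S_j\geq2j/3>v$, so $j$ is a
rival. Let $k<j$ block it:
\begin{equation}\label{eq:blockj}
(j-v)(z_j-z_k)-(c_j-c_k)z_j\leq0 .
\end{equation}

We claim that $k\geq j-2$. Otherwise, one of the cost increments between $k$
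and $j$ equals $\theta_{j-1}$, and the others are at most $\theta_j$. If we
replace $(z,v)$ by $(\bar z,0)$, the left side of \eqref{eq:blockj} becomes
\[
\frac{L+j}{2}\big[\theta_j(j-k)-(c_j-c_k)\big]
\geq\frac{L+j}{2}(\theta_j-\theta_{j-1})=\frac{L}{2(L+j-1)}\geq\frac13 .
\]
The replacement changes it by at most
$2j\xi+v|z_j-z_k|+(c_j-c_k)\xi\leq4N\xi<1/3$. This contradicts
\eqref{eq:blockj}.

So $k=j-r$ with $r\in\{1,2\}$, and $c_j-c_k=r\theta_j$. Since $Z\geq0$,
$\beta_j<0$ and $D_j=0$, we have $\theta_jz_j\leq\theta_jw_0+jb$. Substituting
\eqref{eq:profile} in \eqref{eq:blockj} and using \eqref{eq:small}, we obtain
\[
(j-v)\big[Z(\beta_j-\beta_k)-\eta^2D_k\big]\leq r(\theta_jw_0+vb)
\leq\frac{r(w_0+v)}{2}\leq2rZ .
\]
Now $j-v\geq1$ and $\beta_j-\beta_k\geq3r$. Hence
$\eta^2D_k\geq rZ\geq w_0/4$, and so $D_k\geq w_0/4$. The last term of
\eqref{eq:D} is at most $w_0/L\leq w_0/4$. Therefore the endpoint $q=q(a,r)$
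satisfies $y_q+y_{-q}\geq Y/\kappa$.

The set $\{q:y_q+y_{-q}\geq Y/\kappa\}$ thus meets every edge. Since $Y>0$, it
has at most $\kappa$ elements.

\paragraph*{Step 6: Conclusion.}
If a cover of size $\kappa$ exists, full extraction is possible. If none
exists, no indicator implements $L$, and
$V\leq\max_{e\leq N}S_e\leq N\leq\delta L/2\leq\delta S^*$. This proves (i) and
(ii). The instance has $m=3M+2$ efforts and polynomial length, which proves
(iii). \qed

\subsection*{Proof of Theorem~\ref{thm:cont}}

The upper bound holds because only affordable efforts are attainable and the
principal's gain is non-negative. An uninformative indicator gives $V\geq0$.
For a bounded wage function $w$, we write $z(e)=\E[w|e]$. This function is
continuous.

For the lower bound, fix $\hat e$ with $C(\hat e)<R(\hat e)$. Choose a bounded
$w^0\geq0$ that induces $\hat e$ and gives the agent a payoff
$u_0\in[0,S(\hat e))$. Let $\gamma>0$ be so small that
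$u=S(\hat e)-5\gamma>u_0$.

\paragraph*{Step 1: Controlling approximate best responses.}
Choose a bounded $\tilde g$ with $|\E[\tilde g-g|e]|\leq\gamma$ for all $e$.
Let
\[
w^1=(1-\alpha)w^0+\alpha(\tilde g-\inf\tilde g)+a .
\]
For small $\alpha>0$, we can choose the constant $a\geq0$ so that
$\max_e\,(z^1(e)-c(e))=u$. Up to a constant, $z^1-c$ equals
$(1-\alpha)(z^0-c)+\alpha(\E[\tilde g|\cdot]-c)$, and $\hat e$ maximizes the
first term. Hence, for $0<\delta\leq\alpha\gamma$,
\begin{equation}\label{eq:approx}
z^1(e)-c(e)\geq u-\delta\quad\Longrightarrow\quad
S(e)\geq S(\hat e)-2\gamma-\delta/\alpha\geq u+2\gamma .
\end{equation}
Since $S(e_1)=0$, the number $\lambda=u-\delta-z^1(e_1)$ is positive.

\paragraph*{Step 2: Rewarding shirking.}
Take $A$ from Assumption~\ref{ass:detect} with
$U=\{e:z^1(e)<z^1(e_1)+\delta\}$ and $\rho=\delta/\lambda$. Put
$w=w^1+\lambda\mathbf{1}_A/F_{e_1}(A)$. Then
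\[
z(e_1)=u-\delta>0,\qquad z\geq z^1,\qquad z<u\text{ on }U,\qquad
z\leq z^1+\delta\text{ off }U .
\]
So the maximum of $z-c$ lies in $[u,u+\delta]$. Every maximizer lies outside
$U$ and satisfies the premise of \eqref{eq:approx}. The contract $w$ therefore
gains the principal at least $2\gamma-\delta\geq\gamma$.

\paragraph*{Step 3: The principal's choice.}
Let $\pi(H|x)=\varepsilon w(x)$, with $\varepsilon\sup w<1$. By Step 2, we need
only consider offers that gain at least $\gamma$. Such an offer induces an
effort whose cost is at least
\[
\underline c=\min\{c(e):R(e)\geq\gamma\}>0 .
\]
This number does not depend on $\delta$ or $\varepsilon$. If the offer has
$w_H<w_L$, then $t=\varepsilon(w_L-w_H)$ satisfies $tz(e_1)\geq\underline c$.
The expected wage is then at least $(\underline c/u)(1/\varepsilon-\sup w)$. We
choose $\varepsilon$ so small that this exceeds $\max R$, which excludes such
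offers.

When $w_H\geq w_L$, a positive $w_L$ is wasteful. So the principal chooses a
profile $tz$ with $t\geq0$, together with a best response $e$. The pairs
$(t,e)$ that gain at least $\gamma$ form a nonempty closed set. It is bounded,
because $tz(e_1)\leq tz(e)\leq\max R$. Hence an optimum exists. At any optimum,
\[
c(e)\leq t\,(z(e)-z(e_1))\leq t\,(c(e)+2\delta).
\]
The agent's payoff is therefore at least
\[
tz(e_1)\geq\frac{\underline c}{\underline c+2\delta}\,(u-\delta).
\]
Letting $\delta\to0$ and then $\gamma\to0$ proves the lower bound in
\eqref{eq:value}, for every selection among the principal's optima.

\paragraph*{Step 4: Equality of the bounds.}
Let $\underline V(\theta)$ and $\overline V(\theta)$ be the two bounds for
$\theta g$. The function $C$ does not depend on $\theta$. If $e\neq e_1$ and
$C(e)\leq\theta R(e)$, then $R(e)>0$, because $C(e)\geq c(e)>0$. For
$\theta'>\theta$, this effort has $C(e)<\theta'R(e)$ and a larger surplus.
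Hence $\overline V(\theta)\leq\underline V(\theta')\leq\overline V(\theta')$.
The bounds thus agree wherever the nondecreasing function $\overline V$ is
continuous, which is at all but countably many points.

\paragraph*{Step 5: Exact extraction.}
Let $E$ be finite, let $e^*$ be the unique first-best effort, and take
$\hat e=e^*$. Choose $\tilde g$ so close to $g$ that $e^*$ uniquely maximizes
$\E[\tilde g|\cdot]-c$. Define $w^1$ as in Step 1, with $a=0$ and with $\alpha$
so small that $z^1(e^*)<R^*$. Then $e^*$ is the unique best response to $w^1$.

Take $A$ from Assumption~\ref{ass:detect} with $U=\{e_1\}$ and $\rho<1$. Add
the wage $\lambda\mathbf{1}_A/F_{e_1}(A)$, where now
\[
\lambda=\frac{z^1(e^*)-c^*-z^1(e_1)}{1-F_{e^*}(A)/F_{e_1}(A)} .
\]
This makes the agent indifferent between $e_1$ and $e^*$. For small $\rho$,
both are best responses, and pay at $e^*$ is still below $R^*$. Add a constant
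wage to raise it to $R^*$. The resulting profile has $z(e)\leq S^*+c(e)$, with
equality at $e_1$ and $e^*$. As in Corollary~\ref{cor:short}, shirking blocks
every rival. Lemma~\ref{lem:block} and the sufficiency part of
Lemma~\ref{lem:ray} use only that $E$ is finite and $w$ is bounded, so full
extraction follows. \qed

\end{document}
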